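\documentclass[11pt,a4paper]{article}
\title{A Short Proof of the Equitable Partition Theorems for\\
Matchings and Coverings in Mixed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\maketitle

\begin{abstract}
Matching forests and mixed edge covers extend matchings and edge covers to mixed graphs.
Kir\'aly and Yokoi proved that a partition of a mixed graph into $k$ sets of either kind can be rearranged so that the parts are almost equal in edge-size, arc-size and total size, with best possible bounds.

We give a short, self-contained proof of their four theorems.
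An elementary exchange lemma for two branchings takes the place of Edmonds' disjoint branchings theorem, and a quadratic potential balances all criteria at once.
The theorems on mixed edge covers, which previously had a separate proof, follow by a direct reduction to matching forests.
\end{abstract}

\section{Introduction}
We consider a finite mixed graph $G=(V,E\cup A)$, where $E$ is the set of (undirected) edges and $A$ is the set of (directed) arcs. Members of $E\cup A$ are called {\bf elements}. Parallel elements are allowed and loops are not.
An edge has two heads, namely its endpoints, and an arc has one. An element {\bf covers} its heads.
A set $F\subseteq E\cup A$ is a {\bf matching forest} if it covers no vertex twice and is a forest when directions are ignored.
The matching forests within $E$ are the matchings, and those within $A$ are the {\bf branchings}.
The notion is due to Giles \cite{Giles}. Its exchange properties were studied by Schrijver \cite{Schr00} and Takazawa \cite{T14}.

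\subsection*{Mixed Edge Covers}
Kir\'aly and Yokoi \cite{KY} introduced the corresponding covering structure.
A set $F\subseteq E\cup A$ is a {\bf mixed edge cover} if every vertex can be reached from an endpoint of an edge of $F$ along a directed path of zero or more arcs of $F$.
Edge covers and bibranchings are special cases.

\subsection*{Equitable Partitions in Mixed Graphs}
A partition into $k$ matchings, or into $k$ branchings, can always be rearranged so that the sizes of the parts differ by at most one \cite{SchrBook}.
In a mixed graph, a part $F_i$ has three sizes: the total size $|F_i|$, the edge-size $|M_i|$ and the arc-size $|B_i|$. Here and below, $M_i:=F_i\cap E$ and $B_i:=F_i\cap A$.
Examples in \cite{KY} show that the arc-sizes may have to differ by $2$, and that the other two differences cannot always be kept at most $1$ together.
The four main theorems of \cite{KY}, stated next, are therefore best possible. The purpose of this paper is to give a simpler proof of all four.
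We write $[k]=\{1,\dots,k\}$. A partition of $G$ means a partition of $E\cup A$, in which empty parts are allowed.

\paragraph{Partitioning into Matching Forests.}
The first two theorems differ in the criterion that has priority.

\begin{theorem}[Kir\'aly and Yokoi \cite{KY}]\label{thm:mf1}
If a mixed graph has a partition into $k$ matching forests, then it has such a partition $F_1,\dots,F_k$ with
$||F_i|-|F_j||\le 1$, $||M_i|-|M_j||\le 2$ and $||B_i|-|B_j||\le 2$ for all $i,j\in[k]$.
\end{theorem}

\begin{theorem}[Kir\'aly and Yokoi \cite{KY}]\label{thm:mf2}
If a mixed graph has a partition into $k$ matching forests, then it has such a partition $F_1,\dots,F_k$ with
$||F_i|-|F_j||\le 2$, $||M_i|-|M_j||\le 1$ and $||B_i|-|B_j||\le 2$ for all $i,j\in[k]$.
\end{theorem}

The original proof rests on Schrijver's root exchange lemma \cite{Schr00}, a consequence of Edmonds' disjoint branchings theorem \cite{Edmonds}.
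It distinguishes ten types of alternating paths, builds four operations from them, and applies these in a two-phase algorithm.
Takazawa \cite{T22} later gave a simpler argument for a single criterion: the numbers of covered vertices can be made to differ by at most $2$.
That argument also uses Schrijver's lemma, and it does not give the three simultaneous bounds. We know of no other proof of the theorems above.

Our proof needs neither Schrijver's lemma nor Edmonds' theorem.
We list the trees of two branchings in a greedy order and assign each vertex to the first tree containing it.
The arcs can then be swapped independently on each of the resulting blocks (Lemma~\ref{lem:blocks}).
Swapping the arcs of two branchings on the vertex set of one tree is a known operation; see Buslov \cite{Buslov}. The ordering is what permits many swaps at once.
The alternating paths that we form on the blocks come from \cite{Schr00,KY}, and the dummy edges at their ends come from \cite{KY}.
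Instead of classifying these paths, we choose signs for vectors in $\{-1,0,1\}^2$ and minimize a sum of squares.
Both are standard devices; compare \cite{BGG} for signed sums in the plane and \cite{ALRV} for sums of squares in equitable partitioning.

\paragraph{Partitioning into Mixed Edge Covers.}
The same bounds hold on the covering side, where $M_i$ need not be a matching and $B_i$ need not be a branching.

\begin{theorem}[Kir\'aly and Yokoi \cite{KY}]\label{thm:mec1}
If a mixed graph has a partition into $k$ mixed edge covers, then it has such a partition $F_1,\dots,F_k$ with
$||F_i|-|F_j||\le 1$, $||M_i|-|M_j||\le 2$ and $||B_i|-|B_j||\le 2$ for all $i,j\in[k]$.
\end{theorem}

\begin{theorem}[Kir\'aly and Yokoi \cite{KY}]\label{thm:mec2}
If a mixed graph has a partition into $k$ mixed edge covers, then it has such a partition $F_1,\dots,F_k$ with
$||F_i|-|F_j||\le 2$, $||M_i|-|M_j||\le 1$ and $||B_i|-|B_j||\le 2$ for all $i,j\in[k]$.
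\end{theorem}

Kir\'aly and Yokoi saw no easy reduction of these statements to Theorems~\ref{thm:mf1} and \ref{thm:mf2}.
They carried out a second analysis of ten path types for minimal covers, and then redistributed the discarded elements.
We show that a reduction exists: it suffices to move every superfluous head to a new vertex (Lemma~\ref{lem:reduction}).
Splitting off edge ends is a familiar way to relate edge covers to edge colorings in undirected graphs (cf.\ \cite{CS}), and it is applied to star centers in an auxiliary graph in \cite{KY}. Here it is applied once, to edges and arcs of all $k$ parts together.

\medskip
Section~\ref{sec:basic} contains the exchange lemma for branchings.
Section~\ref{sec:mf} proves the theorems on matching forests, and Section~\ref{sec:mec} derives those on mixed edge covers.
No result from the literature is used in the proofs.

\section{Matching Forests and Branchings}\label{sec:basic}
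We begin with a standard observation, which allows us to look at directed cycles only.

\begin{proposition}\label{prop:chara}
A set $F\subseteq E\cup A$ is a matching forest if and only if it covers no vertex twice and $F\cap A$ has no directed cycle.
\end{proposition}
\begin{proof}
Suppose that $F$ covers no vertex twice and contains a cycle $C$ when directions are ignored.
The heads of the elements of $C$ are distinct vertices of $C$, and $C$ has as many elements as vertices.
So every element of $C$ is an arc, and every vertex of $C$ is the head of one of them. Thus $C$ is a directed cycle. The other implication is clear.
\end{proof}

The {\bf roots} of a branching $B$ are the vertices that it does not cover.
The {\bf trees} of $B$ are the connected components of $(V,B)$ with directions ignored, including isolated vertices.
A tree with $t$ vertices has $t-1$ arcs with distinct heads, so it contains exactly one root of $B$, called its root.

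\begin{lemma}\label{lem:blocks}
For any two disjoint branchings $B_1$ and $B_2$, the set $V$ can be partitioned into blocks with the following properties.
\begin{itemize}
\item[\rm(a)] Each block contains at most one root of $B_1$ and at most one root of $B_2$.
\item[\rm(b)] Each directed cycle in $B_1\cup B_2$ has an arc of $B_1$ and an arc of $B_2$ whose heads lie in the same block.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the trees of both branchings, a vertex isolated in both being counted as two trees.
Every vertex lies in exactly two trees, so the root of a tree lies in exactly one other tree.
By averaging, any nonempty family of trees has a member that contains the root of at most one other member.
Removing such members one at a time, we obtain an ordering $T_1,\dots,T_n$ of all trees in which each tree contains the root of at most one later tree.
The blocks are the nonempty sets among
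\[
X_j:=V(T_j)\setminus\bigl(V(T_1)\cup\dots\cup V(T_{j-1})\bigr)\qquad(j\in[n]).
\]

For (a), assume by symmetry that $T_j$ is a tree of $B_1$. Then $X_j$ contains at most one root of $B_1$.
A root of $B_2$ in $X_j$ lies in no earlier tree, so it is the root of a later tree. Hence there is at most one of these as well.

For (b), let $C$ be a directed cycle and let $T_j$ be the first tree that contains an arc of $C$. Again assume that $T_j$ is a tree of $B_1$.
As $C$ is not contained in $T_j$, we can take a maximal subpath of $C$ formed by one or more arcs of $T_j$, say from $u$ to $v$.
The arc of $C$ entering $u$ and the arc of $C$ leaving $v$ are not in $T_j$. Since $T_j$ is a component of $B_1$, they belong to $B_2$.
Therefore the trees of $B_2$ containing $u$ and $v$ have arcs of $C$, and so they come after $T_j$.
This gives $u,v\in X_j$. The cycle $C$ enters $u$ by an arc of $B_2$ and enters $v$ by an arc of $B_1$, as required.
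\end{proof}

\section{Equitable Partitions into Matching Forests}\label{sec:mf}
We record the sizes of a set $F\subseteq E\cup A$ in the vector $s(F):=(|F|,|F\cap E|)$, and measure differences by the quadratic forms
\[
q_1(x,y):=2x^2+y^2,\qquad q_2(x,y):=x^2+2y^2 .
\]
The first form serves for Theorem~\ref{thm:mf1} and the second for Theorem~\ref{thm:mf2}.

\subsection{Exchanges for a Pair of Matching Forests}

\begin{lemma}\label{lem:pair}
Let $q\in\{q_1,q_2\}$. If $G$ has a partition into two matching forests $F_1,F_2$, then it has a partition into two matching forests $F'_1,F'_2$ with $q(s(F'_1)-s(F'_2))\le 4$.
\end{lemma}

\begin{proof}
Put $Q:=\{-1,0,1\}^2$. For $U\subseteq V$, let $F_i^U$ be the set of elements of $F_i$ that have a head in $U$.
We use the following claim, which is proved afterwards.

\begin{claim}\label{cl:classes}
There is a partition $\cU$ of $V$, with no edge joining different classes, such that
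\begin{itemize}
\item[\rm(i)] $d(U):=s(F_1^U)-s(F_2^U)$ belongs to $Q$ for each $U\in\cU$;
\item[\rm(ii)] for each union $W$ of classes, $F'_1:=F_1^{V\setminus W}\cup F_2^W$ and $F'_2:=F_2^{V\setminus W}\cup F_1^W$ are matching forests.
\end{itemize}
\end{claim}

Every element has all its heads in one class. So the sets in (ii) partition $G$, and $s(F'_1)-s(F'_2)=\sum_{U\in\cU}\pm d(U)$, with minus signs for the classes inside $W$.
We may therefore choose the signs freely.

Start with the list of the vectors $d(U)$. As long as two members have their sum or their difference in $Q$, replace the two by that vector.
Any signed sum of the new list is a signed sum of the old one.
Two vectors of $Q$ cannot be merged only if they have equal nonzero entries in one coordinate and opposite nonzero entries in the other, that is, only if one is $\pm(1,1)$ and the other is $\pm(1,-1)$.
This cannot hold for every pair among three vectors.
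Hence we end either with one vector of $Q$, on which $q\le3$, or with the two vectors $\pm(1,1)$ and $\pm(1,-1)$.
In the latter case both $(0,2)$ and $(2,0)$ are signed sums, and $q_1(0,2)=q_2(2,0)=4$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:classes}]
Apply Lemma~\ref{lem:blocks} to $B_1$ and $B_2$, and form an undirected graph $G^*$ as follows.
Take a node for each block. For $i=1,2$, each edge of $M_i$ gives a \emph{real} edge of color $i$ between the blocks of its endpoints.
Each vertex not covered by $F_i$ gives a \emph{dummy} edge of color $i$ from its block to a new leaf.

The roots of $B_i$ are exactly the endpoints of the edges of $M_i$ and the vertices not covered by $F_i$.
So by Lemma~\ref{lem:blocks}(a), each node of $G^*$ meets at most one edge end of each color.
Consequently every component of $G^*$ is an alternating cycle or an alternating path, possibly a single node.
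For each component take the union of its blocks, and let $\cU$ consist of these unions. No edge of $G$ joins different classes.

To prove (i), let the component corresponding to $U$ have $m_i$ real edges and $t_i$ dummy edges of color $i$.
Then $F_i^U$ covers $|U|-t_i$ vertices, and $m_i$ of its elements have two heads. Thus
\[
s(F_i^U)=\bigl(|U|-(m_i+t_i),\ m_i\bigr).
\]
Since the colors alternate, $m_1+t_1$ and $m_2+t_2$ differ by at most $1$.
Deleting the new leaves gives an alternating path or cycle again, so $m_1$ and $m_2$ also differ by at most $1$. Hence $d(U)\in Q$.

To prove (ii), note that the elements covering a given vertex either all change sides or all stay. So neither $F'_1$ nor $F'_2$ covers a vertex twice.
For the same reason, an arc of $B_1$ and an arc of $B_2$ with heads in the same block remain on opposite sides.
By Lemma~\ref{lem:blocks}(b), neither $F'_1$ nor $F'_2$ contains a directed cycle, and Proposition~\ref{prop:chara} applies.
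\end{proof}

\subsection{Proofs of Theorems~\ref{thm:mf1} and \ref{thm:mf2}}\label{sec:potential}
Fix $q\in\{q_1,q_2\}$. Among all partitions of $G$ into $k$ matching forests, choose $F_1,\dots,F_k$ to minimize $\Phi:=\sum_{i\in[k]}q(s(F_i))$. Then
\begin{equation}\label{eq:main}
q(s(F_i)-s(F_j))\le 4\qquad\text{for all }i,j\in[k].
\end{equation}
Indeed, if a pair violated \eqref{eq:main}, we could repartition $F_i\cup F_j$ by Lemma~\ref{lem:pair}.
This would decrease $q(s(F_i)-s(F_j))$ and preserve $s(F_i)+s(F_j)$.
By the identity $2q(a)+2q(b)=q(a+b)+q(a-b)$, it would decrease $\Phi$, a contradiction.

Now let $x=|F_i|-|F_j|$ and $y=|M_i|-|M_j|$, so that $x-y=|B_i|-|B_j|$.
For $q=q_1$, inequality \eqref{eq:main} says that $(x,y)\in\{-1,0,1\}^2$ or $(x,y)=(0,\pm2)$.
Hence $|x|\le1$, $|y|\le2$ and $|x-y|\le2$, which is Theorem~\ref{thm:mf1}.
For $q=q_2$, the roles of $x$ and $y$ are interchanged, which gives Theorem~\ref{thm:mf2}.
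\qed

\section{Equitable Partitions into Mixed Edge Covers}\label{sec:mec}

\subsection{Reduction to Matching Forests}
The idea is to leave exactly $k$ heads at every original vertex. Then $k$ matching forests that use all elements must each cover every such vertex.

\begin{lemma}\label{lem:reduction}
Suppose that $G$ has a partition into $k$ mixed edge covers. By moving some heads of elements to new vertices, we can obtain a mixed graph $G'$ such that
\begin{itemize}
\item[\rm(a)] $G'$ has a partition into $k$ matching forests;
\item[\rm(b)] in every partition of $G'$ into $k$ matching forests, each part is a mixed edge cover of $G$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F_1,\dots,F_k$ be the given covers. For $i\in[k]$ and $v\in V$, let $\dist_i(v)$ be the length of a shortest directed path in $B_i$ from an endpoint of an edge of $M_i$ to $v$.
Choose an element $\pi_i(v)\in F_i$ covering $v$: an edge if $\dist_i(v)=0$, and the last arc of such a shortest path otherwise.

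Whenever an element $e\in F_i$ has a head $v$ with $e\ne\pi_i(v)$, move this end of $e$ from $v$ to a new vertex of its own.
Call the resulting graph $G'$, and identify its elements with those of $G$.
In $G'$, each $v\in V$ is covered by exactly the $k$ elements $\pi_1(v),\dots,\pi_k(v)$, each new vertex is covered by one element, and the tail of every arc is in $V$.

For (a), observe that $F_i$ covers no vertex of $G'$ twice.
A directed cycle of $F_i$ in $G'$ would avoid the new vertices, so it would consist of arcs of the form $\pi_i(v)$.
This is impossible, because $\dist_i$ increases along each such arc.
By Proposition~\ref{prop:chara}, $F_1,\dots,F_k$ are matching forests of $G'$.

For (b), let $F$ be a part in any partition of $G'$ into $k$ matching forests.
The $k$ elements covering a vertex of $V$ lie in different parts, so $F$ covers every vertex of $V$ in $G'$.
Start at any $v\in V$. While the current vertex is the head of an arc of $F$, move to the tail of that arc.
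We stay in $V$, and we never repeat a vertex since $F$ has no directed cycle.
So we stop at some $u\in V$, which must be covered by an edge of $F$.
The vertex $u$ is an endpoint of this edge in $G$ as well, and the arcs traversed form a directed path from $u$ to $v$ in $G$.
Thus $F$ is a mixed edge cover of $G$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:mec1} and \ref{thm:mec2}}
Take $G'$ as in Lemma~\ref{lem:reduction}. By (a), we can apply Theorem~\ref{thm:mf1} or Theorem~\ref{thm:mf2} to $G'$.
By (b), the resulting parts are mixed edge covers of $G$.
Moving heads changes none of the three sizes, so these parts satisfy the bounds of Theorem~\ref{thm:mec1} or Theorem~\ref{thm:mec2}, respectively.
\qed

\subsection{Remarks on the Bounds and on Algorithms}
In all four theorems, our partition satisfies \eqref{eq:main}, and hence also
\[
||F_i|-|F_j||+||M_i|-|M_j||\le 2\qquad\text{for all }i,j\in[k].
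\]
A matching forest $F_i$ covers $|F_i|+|M_i|$ vertices, so Takazawa's bound \cite{T22} holds for the same partition.

As in \cite{KY}, the desired partition can be computed from an initial one in polynomial time.
The constructions in Lemmas~\ref{lem:blocks}, \ref{lem:pair} and \ref{lem:reduction} are polynomial.
The potential $\Phi$ of Section~\ref{sec:potential} is an integer between $0$ and $3|E\cup A|^2$, and it drops whenever Lemma~\ref{lem:pair} is applied to a pair violating \eqref{eq:main}.
So at most $3|E\cup A|^2$ applications are needed.

\begin{thebibliography}{99}
\bibitem{ALRV} H. Akrami, S. Liu, R. Raj and L. A. V\'egh, Matroids are equitable, arXiv:2507.12100 (2025).

\bibitem{BGG} I. B\'ar\'any, B. D. Ginzburg and V. S. Grinberg, 2013 unit vectors in the plane, arXiv:1303.2877 (2013).

\bibitem{Buslov} V. A. Buslov, Hierarchy structure of graphs and weighted condensations, arXiv:math/0001165 (2000).

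\bibitem{CS} G. Chen and S. Shan, Edge cover through edge coloring, \emph{Electronic Journal of Combinatorics} 32(2) (2025), \#P2.28.

\bibitem{Edmonds} J. Edmonds, Edge-disjoint branchings, in: R. Rustin (ed.), \emph{Combinatorial Algorithms}, Algorithmics Press, New York, 1973, 91--96.

\bibitem{Giles} R. Giles, Optimum matching forests I: Special weights, \emph{Mathematical Programming} 22 (1982), 1--11.

\bibitem{KY} T. Kir\'aly and Y. Yokoi, Equitable partitions into matchings and coverings in mixed graphs, \emph{Discrete Mathematics} 345 (2022); arXiv:1811.07856.

\bibitem{Schr00} A. Schrijver, Total dual integrality of matching forest constraints, \emph{Combinatorica} 20 (2000), 575--588.

\bibitem{SchrBook} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, Berlin, 2003.

\bibitem{T14} K. Takazawa, Optimal matching forests and valuated delta-matroids, \emph{SIAM Journal on Discrete Mathematics} 28 (2014), 445--467.

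\bibitem{T22} K. Takazawa, Notes on equitable partitions into matching forests in mixed graphs and into $b$-branchings in digraphs, \emph{Discrete Mathematics and Theoretical Computer Science} 24(1) (2022), \#13; arXiv:2003.10774.
\end{thebibliography}

\end{document}
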